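\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of circularization in the damped Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kepler problem with a drag of magnitude $\delta|\dot u|^{\alpha+1}|u|^{-\beta}$, where $\delta>0$, $\alpha,\beta\ge0$ and $\alpha+\beta>0$. Kristiansen and Ortega proved that orbits whose eccentricity tends to zero exist exactly when $\gamma=\alpha+2\beta-3$ is negative, and for each $\gamma$ they described an open set of collision orbits. Their proof uses successive blowups, center manifolds and an analytic normal form theorem for zero-Hopf points. We give a short proof that needs none of these tools. For $\gamma\le0$ it rests on an explicit Lyapunov function, built from the eccentricity and the flight-path angle. For $\gamma>0$ scalar differential inequalities suffice. The argument is global: it applies to every non-rectilinear collision orbit, which settles a conjecture of the same authors.
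\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Damped Kepler problem, circularization, Lyapunov function, collision orbits.

\tableofcontents

\section{Introduction}

A body that orbits the Sun in a resisting medium loses energy, and its orbit shrinks. An old explanation for the small eccentricities of the planets holds that the orbit also becomes rounder. The classical model, studied by See \cite{See} and Poincar\'e \cite{Poi}, is
\begin{equation}\label{kepler}
\ddot u+\Delta\,\frac{\dot u}{|\dot u|}=-\frac{u}{|u|^3},\qquad
\Delta=\delta\,\frac{|\dot u|^{\alpha+1}}{|u|^{\beta}},\qquad u\in\mathbb R^2\setminus\{0\},
\end{equation}
with $\delta>0$ and $\alpha,\beta\ge0$. The question is: \emph{for which exponents can the eccentricity $e$ of a solution tend to zero?}

The early answers relied on averaged and truncated equations. Rigorous results were later obtained for linear drag, $\alpha=\beta=0$, in \cite{MOR14,MOR17,Kri}, and for $\alpha=0$ by Margheri and Misquero \cite{MM}. Kristiansen and Ortega \cite{KO} then treated all $(\alpha,\beta)\ne(0,0)$. They showed that the answer is decided by the sign of
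\[
\gamma:=\alpha+2\beta-3 .
\]
To our knowledge, theirs is the only proof of this result so far. For $\gamma>0$ it uses up to three successive blowups and a center manifold reduction. For $\gamma<0$ it reduces the problem to the stability of a zero-Hopf point. That stability is established by computing a Birkhoff normal form and applying Bittmann's sectorial normalization theorem \cite{Bit}.

In this paper we prove their theorem by calculus, using one system of equations for all parameters. Let $a$ be the osculating semi-major axis and $\phi$ the angle between the velocity and the local horizontal. Our main observation is that the quantity
\begin{equation}\label{Wintro}
\frac1{\sqrt{1-e^2}}+\eps\tan\phi,\qquad \eps=2\delta a^{-\gamma/2},
\end{equation}
is nonincreasing along bound orbits, except for the term that comes from differentiating $\eps$. This term vanishes when $\gamma=0$. When $\gamma<0$ it is absorbed on dividing \eqref{Wintro} by $1-\eps$. When $\gamma>0$ the orbit ends in a radial fall at terminal velocity, and this can be read directly from the equations.

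Since nothing is linearized, the conclusions hold for all non-rectilinear collision orbits. This was conjectured in \cite[Sections 3 and 9]{KO}. Partial results in this direction are \cite[Theorem 6]{MM} for $\alpha=0$ and \cite[Remark 7.4]{KO} for $\gamma=0$.

Several ingredients are not new. Speed and flight-path angle are standard variables in atmospheric flight mechanics \cite{VBC}. The use of the energy to force a collision goes back to Corne and Rouche \cite{CR}; see also \cite{MOR14}. Our formula for the variation of $e$ is a form of the classical perturbation equation for a tangential force \cite{Mou}, and Hamilton and Crescimanno \cite{HC} related that variation to the virial identity for $\langle u,\dot u\rangle$. Adding a cross term to an energy is a familiar device for damped oscillators. What we contribute is the function \eqref{Wintro} and the global argument built around it.

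\subsection{Overview}
Section~\ref{sec:notion} fixes the notation and Section~\ref{sec:main} states the theorem. In Section~\ref{sec:coord} we derive the equations and the basic identity, and we identify the collision orbits. The cases $\gamma>0$, $\gamma<0$ and $\gamma=0$ occupy Sections~\ref{sec:pos}, \ref{sec:neg} and \ref{sec:crit}. They are put together in Section~\ref{sec:complete}, and Section~\ref{sec:disc} contains some final comments.

\section{The notion of circularization}\label{sec:notion}

We write points of the plane as complex numbers. Equation \eqref{kepler} defines a $C^1$ vector field on $\mathcal P=(\mathbb C\setminus\{0\})\times\mathbb C$. The maximal forward interval of a solution is denoted by $[0,\omega)$, where $\omega\le\infty$. The angular momentum, the energy and the eccentricity vector are
\[
l=\operatorname{Im}(\bar u\dot u),\qquad E=\frac12|\dot u|^2-\frac1{|u|},\qquad \mathcal E=-il\dot u-\frac u{|u|}.
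\]
The eccentricity is $e=|\mathcal E|$, and it satisfies
\begin{equation}\label{eEl}
e^2=1+2El^2 .
\end{equation}

\begin{definition}[\cite{KO}]
A solution of \eqref{kepler} \emph{circularizes} if $e(t)\to0$ as $t\to\omega$.
\end{definition}

Along solutions,
\begin{equation}\label{lE}
\dot l=-\delta|\dot u|^{\alpha}|u|^{-\beta}\,l,\qquad \dot E=-\delta|\dot u|^{\alpha+2}|u|^{-\beta}.
\end{equation}
In particular the sign of $l$ never changes. Solutions with $l=0$ are rectilinear and have $e\equiv1$. The reflection $u\mapsto\bar u$ maps solutions to solutions, preserves $e$ and reverses the sign of $l$. It is therefore enough to study solutions with $l>0$.

\section{Main result}\label{sec:main}

Let $\theta(t)$ be a continuous argument of $u(t)$, and let
\[
\mathcal U:=\{(u(0),\dot u(0))\in\mathcal P:\ l>0\ \text{ and }\ u(t)\to0\text{ as }t\to\omega\}.
\]

\begin{theorem}\label{main}
Let $\delta>0$, $\alpha,\beta\ge0$ and $\alpha+\beta>0$. Equation \eqref{kepler} has a circularizing solution if and only if $-3<\gamma<0$.

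Furthermore, $\mathcal U$ is open and contains every point with $l>0$ and $E<0$. Each solution starting in $\mathcal U$ behaves as follows as $t\to\omega$.
\begin{enumerate}
\item If $-3<\gamma<0$, then $\omega<\infty$, $e(t)\to0$ and $\theta(t)\to+\infty$.
\item If $\gamma>0$, then $\theta(t)$ has a finite limit $\theta_\omega$, and $\mathcal E(t)$ converges to the unit vector $-\ex^{i\theta_\omega}$. Moreover, $\omega=\infty$ if and only if $\alpha-\beta+3\le0$.
\item If $\gamma=0$, then $e(t)^2\to4\delta^2$ for $\delta<\frac12$, and $e(t)\to1$ for $\delta\ge\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{misprints}
This is \cite[Theorem 3.1]{KO}, with the open set now identified. We have corrected three slips in the statement printed there.
\begin{itemize}
\item[(a)] Item (2) is printed for $\gamma\ge0$, which contradicts item (3) when $\delta<\frac12$. The proof in \cite[Section 5]{KO} concerns $\gamma>0$. In Proposition~\ref{extra} we show that for $\gamma=0$ the conclusions of item (2) hold precisely when $\delta>\frac12$.
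\item[(b)] The criterion for $\omega=\infty$ is printed with a strict inequality. The non-strict one is correct and agrees with \cite[Lemma 5.4]{KO}.
\item[(c)] In item (3), $4\delta^2$ is printed as the limit of $e$. It is the limit of $e^2$: the expression used for $e$ in \cite[(3.8)]{KO} equals $|\mathcal E|^2$.
\end{itemize}
Since Theorem~\ref{main} and Proposition~\ref{extra} cover all non-rectilinear collision orbits, up to reflection, no other choice of open set would avoid these corrections.
\end{remark}

\section{Speed and flight-path angle}\label{sec:coord}

\subsection{The equations}
For a solution with $l>0$ we write
\[
u=r\ex^{i\theta},\qquad \dot u=V\ex^{i\theta}(\sin\phi+i\cos\phi),\qquad r,V>0,\quad |\phi|<\frac\pi2,
\]
so that $l=rV\cos\phi$. We also put
\begin{equation}\label{sR}
s=rV^2,\qquad R=r^2\Delta=\delta V^{\alpha+1}r^{2-\beta}=\delta r^{-\gamma/2}s^{(\alpha+1)/2}.
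\end{equation}
Thus $s=1$ at circular speed, $s=2$ at escape speed, and $R$ is the ratio of drag to gravity. The tangential and normal components of \eqref{kepler} are
\[
\dot V=-\frac{\sin\phi+R}{r^2},\qquad V(\dot\theta-\dot\phi)=\frac{\cos\phi}{r^2}.
\]
We introduce a new time by $d\tau=(V/r)\,dt$ and denote $d/d\tau$ by a prime. Then $V'/V=-(\sin\phi+R)/s$, and
\begin{equation}\label{sys}
\begin{aligned}
r'&=r\sin\phi, &\qquad s'&=-(2-s)\sin\phi-2R,\\
\theta'&=\cos\phi, &\qquad \phi'&=\Bigl(1-\frac1s\Bigr)\cos\phi .
\end{aligned}
\end{equation}
In these variables $E=(s-2)/(2r)$, and
\begin{equation}\label{ecc}
\mathcal E=\ex^{i\theta}\bigl(s\cos\phi\,\ex^{-i\phi}-1\bigr),\qquad
e^2=1-s(2-s)\cos^2\phi=\sin^2\phi+(s-1)^2\cos^2\phi .
\end{equation}

\subsection{The basic identity}
Negative energy means that $(s,\phi)$ lies in the rectangle $\Omega=(0,2)\times(-\frac\pi2,\frac\pi2)$. In this case we define
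\[
a=-\frac1{2E}=\frac r{2-s},\qquad \eps=2\delta a^{-\gamma/2},\qquad
A=\frac1{\sqrt{1-e^2}}=\frac1{\sqrt{s(2-s)}\,\cos\phi},\qquad B=\tan\phi .
\]
Observe that $|B|<A$ and that the sets $\{A\le M\}$ are compact in $\Omega$. By \eqref{sR} and \eqref{sys},
\begin{equation}\label{aR}
2R=\eps\, s^{(\alpha+1)/2}(2-s)^{-\gamma/2},\qquad \frac{a'}a=-\frac{2R}{2-s}.
\end{equation}
Finally, let
\[
F(s)=s^{\alpha/2}(2-s)^{-\alpha/2-\beta},\qquad 0<s<2 .
\]
Then $F(1)=1$, and $dF/ds>0$ because $\alpha+\beta>0$.

\begin{lemma}\label{key}
Along solutions with $l>0$ and $E<0$,
\begin{equation}\label{AB}
A'=-\eps F(s)B',\qquad B'=\frac{s-1}{s\cos\phi}.
\end{equation}
Consequently,
\begin{equation}\label{diss}
A'+\eps B'=-\eps\,\frac{(F(s)-1)(s-1)}{s\cos\phi}\le0,
\end{equation}
with equality only when $s=1$.
\end{lemma}

\begin{proof}
The formula for $B'$ is immediate from \eqref{sys}. Next,
\[
\frac{A'}A=\frac{(s-1)s'}{s(2-s)}+\phi'\tan\phi=-\frac{2R(s-1)}{s(2-s)} .
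\]
Hence $A'=-2R\,s^{-1/2}(2-s)^{-3/2}B'$, which equals $-\eps F(s)B'$ by \eqref{aR}.
\end{proof}

\subsection{The collision orbits}
We shall use LaSalle's invariance principle \cite{LaS} in the following form. \emph{Let $x:[0,\infty)\to D$ solve an autonomous $C^1$ system on an open set $D$, and let $H:D\to\mathbb R$ be continuous and nonincreasing along $x$. If $x(t_n)\to p\in D$ for some $t_n\to\infty$, then $H$ is constant along the solution through $p$.} Indeed, $H(x(t))\to H(p)$ by monotonicity, while $x(t_n+\cdot)$ converges to the solution through $p$.

\begin{lemma}\label{coll}
A solution with $l>0$ starts in $\mathcal U$ if and only if its energy is negative at some time. For such a solution, $\tau\to\infty$ and $a\to0$ as $t\to\omega$.
\end{lemma}

\begin{proof}
Suppose that $E(t_0)<0$ but $r\not\to0$. Then for some $\rho>0$ the solution lies in the compact set $\{r\ge\rho,\ E\le E(t_0)\}\subset\mathcal P$ at times $t_n\to\omega$. Hence $\omega=\infty$, and the invariance principle yields a solution with constant energy. By \eqref{lE} that solution has $\dot u\equiv0$, which \eqref{kepler} does not allow.

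Conversely, suppose that $r\to0$. Since $|(\log r)'|\le1$, we have $\tau\to\infty$. If $E\ge0$ at all times, then $s\ge2$ and $\phi'\ge\frac12\cos\phi$. So $\phi$ is eventually positive and $r$ is eventually increasing, a contradiction.

Finally, $a$ decreases. If its limit were positive, then $2-s=r/a\to0$, and so $A\to\infty$. This is impossible, because $A'<0$ for $s>1$ by \eqref{AB}.
\end{proof}

For solutions starting in $\mathcal U$ we may therefore shift time and assume that $(s,\phi)\in\Omega$ for all $\tau\in[0,\infty)$. We do so from now on.

\begin{lemma}\label{time}
If a solution starts in $\mathcal U$ and $\liminf s>0$, then $\omega<\infty$.
\end{lemma}

\begin{proof}
Substituting \eqref{lE}, $V^2=s/r$ and $r=a(2-s)$ in $\dot a=2a^2\dot E$ gives
\[
\frac d{dt}\,a^{(\gamma+3)/2}=-(\gamma+3)\,\delta\,\frac{sF(s)}{2-s}.
\]
Since $\gamma+3>0$, the right-hand side is eventually below a negative constant. As $a$ stays positive, $\omega$ is finite.
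\end{proof}

\section{Radial fall for $\gamma>0$}\label{sec:pos}

\begin{proposition}\label{pos}
If $\gamma>0$, then every solution starting in $\mathcal U$ satisfies item \textup{(2)} of Theorem~\ref{main}.
\end{proposition}

We begin with an observation that is valid for any $\gamma$.

\begin{lemma}\label{slow}
If a solution starts in $\mathcal U$ and $\limsup s<1$, then $\phi\to-\frac\pi2$, $\theta$ has a finite limit $\theta_\omega$, and $\mathcal E\to-\ex^{i\theta_\omega}$.
\end{lemma}

\begin{proof}
There is $c>0$ such that $\phi'\le-c\cos\phi=-c\,\theta'$ for large $\tau$. Since $\phi$ is bounded, the increasing function $\theta$ converges. Thus $\cos\phi$ is integrable, and the eventually decreasing function $\phi$ must tend to $-\frac\pi2$. The limit of $\mathcal E$ follows from \eqref{ecc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pos}]
We have $s'\le2-2\delta r^{-\gamma/2}s^{(\alpha+1)/2}$ and $r\to0$. So, given $\eta>0$, for large $\tau$ we have $s'\le-1$ whenever $s\ge\eta$. Hence $s\to0$, and Lemma~\ref{slow} applies.

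It remains to decide when $\omega$ is finite. Using \eqref{sR}, $s\to0$ and $\sin\phi\to-1$, we find
\[
\frac{R'}R=-\frac{\alpha+1}s(\sin\phi+R)+(2-\beta)\sin\phi=\frac{\alpha+1}s\bigl(1-R+o(1)\bigr).
\]
Given $\eta>0$, for large $\tau$ this is at most $-\eta$ when $R\ge1+\eta$, and at least $\eta$ when $R\le1-\eta$. Hence $R\to1$, and by \eqref{sR}
\[
\dot r=V\sin\phi=-(1+o(1))\,\delta^{-1/(\alpha+1)}\,r^{(\beta-2)/(\alpha+1)} .
\]
Therefore $\omega<\infty$ if and only if $\int_0^1r^{(2-\beta)/(\alpha+1)}\,dr<\infty$, that is, if and only if $\alpha-\beta+3>0$.
\end{proof}

\section{Circularization for $-3<\gamma<0$}\label{sec:neg}

\begin{proposition}\label{neg}
If $-3<\gamma<0$, then every solution starting in $\mathcal U$ satisfies item \textup{(1)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
By Lemma~\ref{coll}, $\eps=2\delta a^{-\gamma/2}$ decreases to $0$. After a shift of time we may assume that $\eps<1$.

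\smallskip
\emph{Step 1: the eccentricity converges.} Let
\[
Z=\frac{A+\eps B}{1-\eps}=A+\frac{\eps}{1-\eps}(A+B).
\]
Since $A+B>0$ and $\eps'<0$, we have $Z\ge A$ and, by \eqref{diss},
\begin{equation}\label{Z}
Z'=\frac{A'+\eps B'}{1-\eps}+\eps'\,\frac{A+B}{(1-\eps)^2}\le0 .
\end{equation}
Thus $A\le Z(0)$, and $(s,\phi)$ stays in a compact subset of $\Omega$. Moreover, $Z$ converges and $Z-A\to0$. Hence $A$ converges, and so does $e$.

\smallskip
\emph{Step 2: the limit is zero.} On that compact set, \eqref{aR} shows that $R$ and $-a'/a$ lie between positive constant multiples of $\eps$. So $-\eps'$ lies between positive constant multiples of $\eps^2$. Also, $-Z'\ge c\,\eps(s-1)^2$ for some $c>0$, by \eqref{Z}, \eqref{diss} and $dF/ds>0$. Now $\log a\to-\infty$, while $\eps$ and $Z$ are bounded. Integration therefore gives
\begin{equation}\label{ints}
\int_0^\infty\eps\,d\tau=\infty,\qquad \int_0^\infty\eps^2\,d\tau<\infty,\qquad \int_0^\infty\eps(s-1)^2\,d\tau<\infty .
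\end{equation}
Next, by \eqref{sys},
\[
\bigl(\eps(s-1)\sin\phi\bigr)'=-\eps(2-s)\sin^2\phi+\eps(s-1)^2\,\frac{\cos^2\phi}s+\bigl(\eps'(s-1)-2\eps R\bigr)\sin\phi .
\]
The function differentiated on the left is bounded. The last two terms on the right are $O(\eps(s-1)^2)$ and $O(\eps^2)$, hence integrable. Since $2-s$ is bounded away from zero, $\eps\sin^2\phi$ is integrable too. By \eqref{ecc} we have $e^2\le\sin^2\phi+(s-1)^2$, and so
\[
\int_0^\infty\eps\,e^2\,d\tau<\infty .
\]
Since $e$ converges and $\eps$ is not integrable, $e\to0$.

\smallskip
\emph{Step 3: rotation and collision time.} By \eqref{ecc}, $\phi\to0$ and $s\to1$. Hence $\theta'\to1$ and $\theta\to+\infty$. Lemma~\ref{time} gives $\omega<\infty$.
\end{proof}

\section{The critical case $\gamma=0$}\label{sec:crit}

\begin{proposition}\label{crit}
If $\gamma=0$, then every solution starting in $\mathcal U$ satisfies item \textup{(3)} of Theorem~\ref{main}.
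\end{proposition}

\begin{proof}
Here $\eps=2\delta$ is constant and $R=\delta s^{(\alpha+1)/2}$, so the equations for $(s,\phi)$ form an autonomous system on $\Omega$. By \eqref{diss}, the function $W=A+2\delta B$ satisfies $W'\le0$, with equality only for $s=1$. By the invariance principle, any accumulation point of the orbit in $\Omega$ lies on a solution with $s\equiv1$. On such a solution $0=s'=-\sin\phi-2\delta$. So the only possible accumulation point in $\Omega$ is
\[
p=(1,-\arcsin2\delta),
\]
and there is none if $\delta\ge\frac12$.

If $\delta\ge\frac12$, the orbit thus leaves every compact set $\{A\le M\}$ for good, so $A\to\infty$ and $e\to1$. If $\delta<\frac12$, then $(1-2\delta)A\le W\le W(0)$. The orbit stays in a compact subset of $\Omega$ and must converge to $p$. By \eqref{ecc}, $e^2\to4\delta^2$.
\end{proof}

For $\delta<\frac12$, the equilibrium $p$ corresponds to a logarithmic spiral. When $\alpha=\beta=1$, this is the spiral found by Newton \cite[Book II, Proposition XV]{New}.

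The next result is not needed for Theorem~\ref{main}. It proves the claim made in Remark~\ref{misprints}(a); note that $\gamma=0$ implies $\alpha-\beta+3>0$.

\begin{proposition}\label{extra}
Let $\gamma=0$ and consider a solution starting in $\mathcal U$. Then $\omega<\infty$. If $\delta>\frac12$, then $\theta$ has a finite limit $\theta_\omega$ and $\mathcal E\to-\ex^{i\theta_\omega}$. If $\delta\le\frac12$, then $\theta\to+\infty$ and $\mathcal E$ has no limit.
\end{proposition}

\begin{proof}
For $\delta<\frac12$, everything follows from $(s,\phi)\to p$, together with \eqref{sys}, \eqref{ecc} and Lemma~\ref{time}.

Let $\delta\ge\frac12$. Since $A\to\infty$ and $W\le W(0)$, we have $B\to-\infty$, that is, $\phi\to-\frac\pi2$. Write
\[
s'=g(s)-(2-s)(1+\sin\phi)=g(s)+o(1),\qquad g(s)=2-s-2\delta s^{(\alpha+1)/2}.
\]
The function $g$ is strictly decreasing and has a zero $s_*\in(0,1]$. Hence $s\to s_*$, and $\omega<\infty$ by Lemma~\ref{time}. If $\delta>\frac12$, then $s_*<1$ and Lemma~\ref{slow} applies.

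Finally, let $\delta=\frac12$. Since $\phi\to-\frac\pi2$, we must have $s<1$ at some time. This persists, because $s'<0$ on $s=1$. So for large $\tau$ we have $s<1$, $\phi<0$ and
\[
0<1-s\le g(s)\le s'+2\cos\phi .
\]
If $\theta$ were bounded, then $\cos\phi$ would be integrable, and hence so would $1-s$. Then $(\log\cos\phi)'=s^{-1}(1-s)\sin\phi$ would be integrable, contradicting $\cos\phi\to0$. Thus $\theta\to+\infty$. Since $\ex^{-i\theta}\mathcal E\to-1$, the vector $\mathcal E$ has no limit.
\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{sec:complete}

By Lemma~\ref{coll}, $\mathcal U$ consists of the initial conditions with $l>0$ whose energy is negative at some time. It therefore contains $\{l>0,\ E<0\}$, and it is open by continuous dependence. Items (1), (2) and (3) are Propositions~\ref{neg}, \ref{pos} and \ref{crit}. In particular, circularizing solutions exist when $-3<\gamma<0$.

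Conversely, suppose that a solution circularizes. Then $e<1$ at some time, and at that time $l\ne0$ and $E<0$ by \eqref{eEl}. So the solution or its reflection starts in $\mathcal U$. If $\gamma\ge0$, items (2) and (3) give $\lim e>0$, a contradiction. Hence $\gamma<0$, while $\gamma>-3$ holds because $\alpha+\beta>0$. \qed

\section{Discussion}\label{sec:disc}

The proof separates the roles of the two bounds in $-3<\gamma<0$. The upper bound makes the effective drag $\eps$ decay as the orbit shrinks. The lower bound makes $F$ strictly increasing, which is the source of the dissipation in \eqref{diss}. The slope of $F$ at $s=1$ is $\alpha+\beta$, the same factor that emerges from the normal form computation in \cite[Section 6]{KO}. For linear drag, $F\equiv1$ and the dissipation disappears. Step 1 of Section~\ref{sec:neg} still applies, and it recovers the known fact that the eccentricity of a non-rectilinear collision orbit then has a limit smaller than $1$; see \cite{MOR17,Kri}.

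The normal form in \cite{KO} also gives a rate for the decay of the eccentricity. That rate is not part of Theorem~\ref{main}, and we have not derived it here. Nor have we studied the solutions that avoid collision. By Lemma~\ref{coll}, the non-rectilinear ones are exactly those whose energy never becomes negative.

\end{document}
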